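# Quantized Density Response in Interacting Insulators of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**

The density of an interacting insulator in any dimension is shown to be a combination of determinants and Pfaffians, formed from the wave vectors of the periodic potentials and from the magnetic field, provided that the charge gap survives small strains. If $D$ ground states on a torus stay separated from the excited states, the response coefficients are integer multiples of $1/D$, also in the presence of disorder. Solvable lattice models with topological order realize every fraction. Under the stated gap conditions, this answers both questions left open in Niu's work on the response to a dilation.

## 1. Introduction

A band insulator holds a whole number $t$ of electrons per unit cell. If its periods along the $d$ axes are $1/\alpha_1,\dots,1/\alpha_d$, its density is $t\alpha_1\cdots\alpha_d$. Once a second potential or a magnetic field is added, the number per cell need not be an integer. Niu [1] observed that an integer can still be recovered from the mixed derivative of the mean density,
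$$\frac{\partial^d\bar\rho}{\partial\alpha_1\cdots\partial\alpha_d},\tag{1}$$
which does for a dilation what Středa's derivative [2] does for a magnetic field. He derived its quantization for independent electrons in one and two dimensions, and for interacting electrons in one. For $N$ interacting electrons in two dimensions his method gave only a multiple of $1/N$. He asked what happens in higher dimensions, and whether interactions in $d\ge2$ preserve the integer or produce fractions.

For independent electrons the first question is now answered by gap labeling and higher Chern numbers.[3,4] With interactions, the expected density formula has been obtained from an effective action,[5] and related higher dimensional pumps have been defined on the lattice.[6] Their integrality has been proved in two dimensions for invertible states, which become trivial when stacked with a suitable partner.[7] There are also rigorous lattice results on gap labeling in one dimension [8] and on the Hall response in two.[9,10]

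Here we treat every dimension, in the continuum as well as on the lattice, with interactions of any strength. We show that (1) is a multiple of $1/D$, where $D$ is the number of ground states on a torus. We assume gap conditions, but neither invertibility nor decay of correlations. One ingredient is Oshikawa's flux threading argument.[11] The other is that a strain cannot change the particle number of an insulator. This makes the density a null Lagrangian in the sense of nonlinear elasticity,[12] and so determines its functional form.

Commensurate periods are studied first (Section 2), followed by arbitrary periods and disorder (Section 3). The dependence on shear and on the magnetic field is worked out in Section 4. Models with fractional response are constructed in Section 5, and applications are collected in Section 6.

## 2. Commensurate Case

Consider electrons at zero temperature in $d$ dimensions, with $\hbar=e=2m=1$ and
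$$H=\sum_n\Big[(p_n+A(x_n))^2+V_1(\alpha x_n-\xi)+V_2(x_n)\Big]+\sum_{n<n'}w(x_n-x_{n'}).\tag{2}$$
Here $V_1$ is a continuous function of $M$ phases, with period 1 in each, and $\alpha$ is a real $M\times d$ matrix. Any finite sum of continuous periodic potentials has this form. The derivative (1) refers to $M=d$ and $\alpha_i=\alpha_{ii}$. The interaction $w$ is even, non-negative and locally integrable, with $w(x)\le C|x|^{-d-\eta}$ for $|x|\ge1$ and some $\eta>0$. Screened Coulomb repulsion in two or three dimensions is an example.

The vector potential is $A=A_B+A_2$. The part $(A_B)_j=2\pi\sum_{i<j}B_{ij}x_i$ describes a uniform field with $B_{ij}=-B_{ji}$ flux quanta per unit area. The background is
$$V_2(x)=\sum_{z\in\mathbb Z^d}v_{\omega_z}(x-z),\qquad A_2(x)=\sum_{z\in\mathbb Z^d}a_{\omega_z}(x-z),$$
with labels $\omega_z$ in a compact set. The bounded functions $v$ and the $C^1$ fields $a$ vanish outside a fixed ball, and depend continuously on the label in these norms. The labels have a translation invariant distribution $P$. Equal labels give a periodic background.

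We treat lattice fermions at the same time, with $B=0$ and finitely many modes per site of $\mathbb Z^d$. There $H=\sum_x h_x$, where $h_x$ is the translate of a single number conserving operator of finite range. It depends continuously on the labels, and on the phases modulo 1, at the sites within its range.

Write $\Theta=(\alpha,B)$. We call $\Theta$ commensurate with period $\ell\in\mathbb N$ if $\ell\alpha$ and $\ell^2B$ are integer matrices. The system can then be put on a torus $\mathbb T$ with sides $L_i=k_i\ell$, with $w$ periodized. The shortest side is denoted by $L$.

Let $E_{\mathbb T}(\mu)$ be the lowest eigenvalue of $H-\mu N$ over all particle numbers. Let $E_Q(\mu)$ be the same quantity for electrons confined in a cube $Q$ of side $R$ with integer corners. The Appendix specifies the walls and proves that
$$\Big|E_{\mathbb T}(\mu)-\sum_QE_Q(\mu)\Big|\le(\epsilon_R+CR/L)\,|\mathbb T|,\qquad \epsilon_R\to0,\tag{3}$$
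where the cubes form a grid in the torus. It also shows that $E_Q/R^d$, averaged over $\xi$ and $P$, converges locally uniformly to a continuous function $e(\Theta,\mu)$. Fix $\mu_-<\mu_+$ and put
$$\bar\rho(\Theta)=\frac{e(\Theta,\mu_-)-e(\Theta,\mu_+)}{\mu_+-\mu_-}.\tag{4}$$
This is the mean of the density $-\partial e/\partial\mu$ over the interval, and it is continuous in $\Theta$.

For the rest of this section the background is periodic and $\Theta$ has period $\ell$. We assume that the following two conditions hold on a sequence of tori whose $k_1,\dots,k_d$ are pairwise coprime and tend to infinity.

**(C)** For each $\xi$ and each $\mu\in[\mu_-,\mu_+]$, all ground states of $H-\mu N$ have the same particle number.

**(N)** At $\xi=0$ and this particle number, the $D$th and $(D+1)$th eigenvalues of $H$ remain distinct while a flux quantum is threaded through any one hole of the torus.

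Condition (C) places the Fermi energy in a charge gap. Condition (N) concerns neutral excitations, and for $D=1$ it is what underlies the average over boundary phases in [1]. The separation in (N) may shrink as the torus grows. We allow a special sequence of tori because a fractional state does not fit on every torus.

We shall prove that *under (C) and (N),*
$$D\,\ell^d\,\bar\rho(\Theta)\in\mathbb Z.\tag{5}$$

First, the particle number $N$ in (C) is independent of $\xi$ and $\mu$. The lowest energy at each particle number is continuous in these parameters, and only finitely many particle numbers can give a ground state (see the Appendix). The parameter sets on which the different numbers occur are thus closed, and by (C) they are disjoint. Since the parameter space is connected, only one number occurs. Hence $E_{\mathbb T}(\mu_-)-E_{\mathbb T}(\mu_+)=(\mu_+-\mu_-)N$. Averaging (3) over $\xi$, and letting $L$ and then $R$ tend to infinity, gives
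$$N/|\mathbb T|\to\bar\rho(\Theta).\tag{6}$$

Next we apply Oshikawa's argument [11] to the group of $D$ states. The magnetic translations
$$(T_i\psi)(x)=\exp\Big(2\pi \mathrm i\,\ell\sum_{j>i}B_{ij}x_j\Big)\,\psi(x+\ell e_i)$$
commute with each other because $\ell^2B$ is integral. The boundary condition on the torus is $T_i^{k_i}\psi=\psi$. Acting on all the electrons, $T_i$ commutes with $H$.

Flux is threaded by adding $\theta/L_i$ to $A_i$. On the lattice, $h_x$ is replaced by $G_\theta^{-1}h_xG_\theta$, where $G_\theta=\exp(\mathrm i\theta\sum_nx_{n,i}/L_i)$ and the coordinate has no jump within the range of $h_x$. In both cases $H(\theta)$ commutes with $T_i$, and $G=G_{2\pi}$ satisfies
$$H(2\pi)=G^{-1}H(0)G,\qquad T_iG=e^{2\pi \mathrm iN/k_i}\,GT_i.\tag{7}$$

The operators $H(\theta)$ form an analytic family with discrete spectrum. By (N), the span of the lowest $D$ states therefore varies continuously with $\theta$. The determinant of $T_i$ on this space is a $k_i$th root of unity, so it is constant. By (7), its values at $\theta=0$ and $\theta=2\pi$ differ by the factor $e^{-2\pi \mathrm iDN/k_i}$. Thus $k_i$ divides $DN$.

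This holds for each $i$, and the $k_i$ are pairwise coprime. So $DN/(k_1\cdots k_d)$ is an integer. By (6) these integers converge to $D\ell^d\bar\rho$, which proves (5).

Now let $\Delta_i$ denote the change produced by increasing $\alpha_{ii}$ by $1/\ell$. If the conditions hold at the $2^d$ points involved, then (5) gives
$$\ell^d\,\Delta_1\cdots\Delta_d\,\bar\rho\in\tfrac1D\,\mathbb Z\tag{8}$$
with no error term. The left side is the difference quotient for (1). Suppose the conditions hold at all commensurate points of an open set. Letting $\ell\to\infty$ shows that *the response (1) is a multiple of $1/D$ wherever it exists and is continuous*. This conclusion uses uniform dilations only. Existence of the derivative is proved in the next section.

On the lattice, flux threading can be removed from the hypotheses by the fractional Lieb–Schultz–Mattis theorem of Ref. [9]. It concerns a finite range, charge conserving Hamiltonian that is translation invariant along a cycle of length comparable to the diameter of the system. Suppose its lowest $D$ levels lie within a width $\gamma_0$ and are followed by a gap $\gamma>2\gamma_0$, with all three constants independent of size. The theorem says that $D$ times the mean charge of one transverse layer is within $O(L^{-\infty})$ of an integer.

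Apply this to $H-\mu N$, with period cells as sites, on tori of bounded aspect ratio where the $D$ states have the particle number in (C). It puts $DN/k_i$ that close to an integer. Since $k_i=O(L)$, it is an integer on large tori. A uniform gap at zero flux may thus replace (N) in everything that follows.

## 3. The Case With Arbitrary Periods and Disorder

We now require the charge gap to survive small strains, in the following sense.

**(S)** For every configuration of labels, (C) remains true when $\alpha x-\xi$ is replaced by $\alpha x-\xi+u(x)$ and $A$ by $A+2\pi b(x)$. Here $u$ and $b$ are any functions on the torus with Lipschitz constants at most $\delta$. On the lattice $b=0$.

Let $U$ be a connected open set of values of $\Theta$. Suppose that each commensurate point of $U$ satisfies (S) on a sequence of tori with $L\to\infty$, with the same $\mu_\pm$ and $\delta>0$ throughout. Our main result has two parts.

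*(a) On $U$, $\bar\rho$ is a polynomial of degree at most one in each entry of $\alpha$ and $B$. Only its constant term depends on the distribution $P$.*

*(b) Suppose also that, for one periodic background, (C) and (N) hold with the same $D$ at every commensurate point of $U$ and for each of its periods. Then every non-constant term has its coefficient in $\frac1D\mathbb Z$, and so does the constant term for that background. In particular, (1) exists, is constant on $U$, and is a multiple of $1/D$.*

The proof compares a uniform system with a layered one. Fix a commensurate $\Theta\in U$, a unit vector $\nu\in\mathbb R^d$, and vectors $c\in\mathbb R^M$ and $c'\in\mathbb R^d$ of length at most $\delta$. Define the direction
$$\zeta=(c\otimes\nu,\ \nu\wedge c'),\qquad(\nu\wedge c')_{ij}=\nu_ic'_j-\nu_jc'_i.\tag{9}$$
On each torus put $\kappa_i=\lfloor\nu_iL_i/\sqrt L\rfloor/L_i$. Then $\kappa_iL_i$ is an integer, $|\kappa|\to0$, and $\kappa/|\kappa|\to\nu$. Let $\tau$ be a triangular wave of period 1 and slopes $\pm1$, and take
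$$u(x)=c\,\frac{\tau(\kappa\cdot x)}{|\kappa|},\qquad b(x)=c'\,\frac{\tau(\kappa\cdot x)}{|\kappa|}.\tag{10}$$

This strain is allowed in (S). It divides the torus into alternating layers of thickness $1/(2|\kappa|)$, each kind filling half the volume. Within a layer the wave vectors and the field are uniform, and their values tend to $\Theta+\zeta$ or $\Theta-\zeta$.

Let $P$ and $P'$ be two distributions of labels. Take the labels in the first kind of layer from a sample of $P$, and those in the second kind from a sample of $P'$. Keep the labels fixed while the strain is turned on from zero. By (S) and the connectedness argument of Section 2, the particle number does not change.

We compute its mean value twice from (3), with and without the strain. A fraction $O(R|\kappa|)$ of the cubes meet a layer boundary, and each of them has energy $O(R^d)$. Every other cube contains a uniform system, up to a gauge transformation and a shift of $\xi$. The shift disappears when we average over $\xi$. Letting $L\to\infty$ and then $R\to\infty$, and using (4), we obtain
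$$\bar\rho_P(\Theta+\zeta)+\bar\rho_{P'}(\Theta-\zeta)=\bar\rho_P(\Theta)+\bar\rho_{P'}(\Theta).\tag{11}$$
Commensurate points are dense and $\bar\rho$ is continuous, so (11) holds for all $\Theta\in U$.

For $P'=P$, equation (11) says that $\bar\rho_P$ is locally midpoint affine along $\zeta$. Being continuous, it is affine along every segment in $U$ with a direction of the form (9). A change in a single entry of $\alpha$ or $B$ is such a direction. On each coordinate box in $U$, the function $\bar\rho_P$ therefore equals the multilinear interpolation of its corner values. These polynomials agree on overlaps, and $U$ is connected, so there is a single polynomial.

Subtracting the case $P'=P$ from (11) gives
$$\bar\rho_{P'}(\Theta-\zeta)-\bar\rho_P(\Theta-\zeta)=\bar\rho_{P'}(\Theta)-\bar\rho_P(\Theta).$$
The difference $\bar\rho_{P'}-\bar\rho_P$ is thus constant on $U$. This proves (a).

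For (b) it is now enough to consider the periodic background. The polynomial
$$F_\ell(m,m')=D\,\ell^d\,\bar\rho(m/\ell,\ m'/\ell^2)\tag{12}$$
has degree at most one in each entry of $m$ and $m'$. By (5), it is an integer whenever $m,m'$ are integral and $(m/\ell,m'/\ell^2)\in U$. For large $\ell$ these points include all the corners of a unit cube. Multilinear interpolation from those corners shows that $F_\ell$ has integer coefficients.

Consider a monomial of $\bar\rho$ with coefficient $t$, containing $p$ entries of $\alpha$ and $r$ entries of $B$. We have found that
$$D\,t\,\ell^{\,d-p-2r}\in\mathbb Z\quad\text{for all large }\ell.\tag{13}$$
If $p+2r>d$, this forces $t=0$. Otherwise, comparing the coprime values $\ell$ and $\ell+1$ gives $Dt\in\mathbb Z$. The derivative (1) is the coefficient of $\alpha_{11}\cdots\alpha_{dd}$, since no monomial of higher degree survives. This proves (b).

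Finally, $e$ is affine in $\mu\in[\mu_-,\mu_+]$ at commensurate points, because $E_{\mathbb T}$ is. By continuity the same holds on all of $U$. Slopes of convergent concave functions converge wherever the limit is differentiable. So $\bar\rho$ is the limiting averaged ground state density in large cubes, for every $\Theta\in U$ and every $\mu$ inside the interval.

## 4. Density Response to a Shear and a Magnetic Field

Oblique layers in (10) fix the form of the polynomial completely. Introduce the forms $\alpha^a=\sum_i\alpha_{ai}\,dx^i$ and $B=\sum_{i<j}B_{ij}\,dx^i\wedge dx^j$. For $K\subset\{1,\dots,d\}$, let $[\,\cdot\,]_K$ denote the coefficient of $dx^K$. We show that *under the hypothesis of (a),*
$$\bar\rho=\sum_{J,K}t_{JK}\Big[\alpha^{a_1}\wedge\dots\wedge\alpha^{a_p}\wedge\frac{B^r}{r!}\Big]_K ,\tag{14}$$
*where $J=\{a_1<\dots<a_p\}$ and $|K|=p+2r$. Under the hypothesis of (b), $Dt_{JK}$ is an integer whenever $K$ is not empty.* For $r=0$ the brackets are the minors of $\alpha$, and for $p=0$ they are the Pfaffians of $B$.

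The algebra is that of rank-one affine functions,[12] and we include it for completeness. Let $v$ be either a phase index or a space index. Write $\partial_{iv}$ for $\partial/\partial\alpha_{vi}$ in the first case and for $\partial/\partial B_{iv}$ in the second, where $\partial_{iv}=-\partial_{vi}$.

The derivative along (9) is $\sum_{i,v}\nu_ic_v\partial_{iv}$, where $c_v$ runs over the components of both $c$ and $c'$. Its square annihilates $\bar\rho$ for every $\nu$, $c$ and $c'$. Comparing coefficients gives the polynomial identity
$$\partial_{iv}\partial_{jv'}\bar\rho=-\,\partial_{jv}\partial_{iv'}\bar\rho.\tag{15}$$

Now consider the derivative of the polynomial at $\Theta=0$,
$$\partial_{i_1a_1}\cdots\partial_{i_pa_p}\,\partial_{j_1j_1'}\cdots\partial_{j_rj_r'}\,\bar\rho .$$
By (15) it changes sign when the first indices of two factors are exchanged. It also changes sign when $j_s$ and $j_s'$ are exchanged. These transpositions generate all permutations of the $p+2r$ space indices, so it is totally antisymmetric in them. Since derivatives commute, it is then antisymmetric in the phase indices as well.

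Taylor's formula now gives (14). Each bracket consists of monomials with coefficients $\pm1$, and different brackets have no monomial in common. The quantization of $t_{JK}$ therefore follows from (13).

## 5. The Case With Fractional Response

We now show that *for every $d\ge2$, each rational number occurs modulo 1 as the response (1) of a lattice model that satisfies (S) and (N) and has locally indistinguishable ground states.* The idea is to place a solvable model in wells that follow the phases.

Take $M=d$, let $\alpha$ be close to $\frac14$ times the unit matrix, and let $\phi(x)=\alpha x-\xi+u(x)$ with $\delta$ small. For $j\in\mathbb Z^d$ define a normalized function on the lattice by
$$\psi_j(x)\propto\prod_i\cos\pi(\phi_i(x)-j_i)\quad\text{if all }|\phi_i(x)-j_i|<\tfrac12,$$
and $\psi_j(x)=0$ otherwise. The map $\phi$ is a bijection of $\mathbb R^d$ with slope near $\frac14$. Hence each $\psi_j$ is well defined, has bounded support, and depends continuously on the phases. Different $\psi_j$ have disjoint supports.

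For each flavor, $c_j=\sum_x\psi_j(x)c_x$ is a mode of well $j$. Let $N_j$ count the fermions in the modes of that well. Given a translation invariant, number conserving, finite range Hamiltonian $H_0$ written in these modes, put
$$H=H_0+N-\sum_jN_j.\tag{16}$$
Distributing the terms of well $j$ over the sites with weights $\psi_j(x)^2$ brings (16) to the form of Section 2. On a torus there are $W=|\mathbb T|\det\alpha$ wells, which form a possibly skew torus. Whatever the strain, the spectrum is that of $H_0$, plus one unit for each fermion outside the well modes.

For $H_0$ we use a $\mathbb Z_q$ toric code [13] with conserved charge, similar to the models of Ref. [14]. Fix integers $q\ge2$ and $p\ge dq$. Each well has $q$ modes for each of its $d$ forward links, and $4p$ reservoir modes. Call well $j$ regular if two conditions hold:

- Each link holds exactly one fermion, whose mode defines a link variable $\mathsf E\in\{0,\dots,q-1\}$.
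- Exactly the first $2r_j$ reservoir modes are filled, for some integer $r_j$.

Let $\Pi_j$ project on the configurations in which $j$ and its backward neighbors are regular and
$$q\,r_j=p+\operatorname{div}\mathsf E(j).\tag{17}$$
The right side lies between $0$ and $2p$, so the reservoir is large enough.

For a plaquette $F$, define $X_F$ to vanish unless $\Pi_j=1$ at its four corners. Otherwise $X_F$ adds the oriented boundary of $F$ to $\mathsf E$ modulo $q$, and resets the four $r_j$ so that (17) still holds. This is possible because each divergence changes by a multiple of $q$. It conserves $N$ because these changes sum to zero.

All regular states of a well have the same fermion parity, so no exchange signs arise. The $X_F$ commute with each other and with the $\Pi_j$, and $Y_F=q^{-1}\sum_{s=1}^qX_F^s$ is a projector. We take the sum of commuting projectors
$$H_0=\sum_j(1-\Pi_j)+\sum_F(1-Y_F).\tag{18}$$

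Choose tori with $q$ dividing $k_1$, so that $q$ divides $W$. Then $\operatorname{div}\mathsf E\equiv-p\pmod q$ has solutions, and they form a coset of the group of 1-cycles. The states of zero energy are the uniform superpositions over homology classes, so there are $D=q^d$ of them. Summing (17) shows that each has
$$N=N_0=(d+2p/q)\,W.$$
Where (17) holds, $r_j$ is a local function of $\mathsf E$. Local observables therefore reduce to those of the toric code, and cannot distinguish these states.[13]

To check (S), extend $\mathsf E$ to all configurations as the sum of the indices of the occupied modes of a link. The bounded diagonal operator $N_j-d-\frac2q(p+\operatorname{div}\mathsf E(j))$ vanishes on the range of $\Pi_j$. Summing over $j$, and including the fermions outside the wells, gives $|N-N_0|\le C_1H$ with $C_1$ independent of size. For $|\mu|<1/C_1$,
$$H-\mu(N-N_0)\ge(1-C_1|\mu|)\,H.$$
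The ground states are then exactly the states of zero energy, which proves (S).

To check (N), note that threading flux conjugates any two overlapping terms of (16) by the same unitary. The terms still commute and have integer spectra. The eigenvalues of $H(\theta)$ are thus integers, and by continuity they do not move. This proves (N).

Equation (6) and part (a) now give
$$\bar\rho=(d+2p/q)\det\alpha.\tag{19}$$
The response is $d+2p/q$, which takes every rational value modulo 1. Other parameterized families of toric codes, which pump anyons, are studied in Ref. [15].

The denominator $D$ in (8) is also attained. Take one mode per well, a diagonal $\alpha$, and
$$H_0=\sum_j\Big[\Big(\sum_{s=0}^{q-1}N_{j+se_1}-1\Big)^2+\sum_{i\ge2}(N_j-N_{j+e_i})^2\Big].$$
When $q$ divides $k_1$ there are exactly $q$ ground states, namely stripes with $N=W/q$. We have $|N-W/q|\le H$, so (C) and (N) follow as before. Here $D=q$ and the response is $1/q$.

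## 6. Applications

For independent electrons our hypotheses follow from an ordinary spectral gap. Suppose that at $\Theta_0$ the one-particle spectrum on $\mathbb R^d$ stays a distance $\gamma>0$ from $[\mu_-,\mu_+]$, for all $\xi$ and all labels. Consider the one-particle operator $h$ on a large torus, with $|\Theta-\Theta_0|\le\delta$, any strain allowed in (S), and any threaded flux. Assume that $h\psi=E\psi$, with $\|\psi\|=1$ and $E\in[\mu_-,\mu_+]$.

A smooth partition $\sum\chi_j^2=1$ on the scale $R$ gives $\sum\|(h-E)\chi_j\psi\|^2\le C/R^2$. On the support of $\chi_j$, after a gauge transformation, $h$ differs from an operator of the family at $\Theta_0$ by first and zeroth order terms. Their coefficients tend to zero with $\delta$ at fixed $R$. Hence $\gamma^2\le C/R^2+o(1)$, which is false if $R$ is chosen large and then $\delta$ small. So (S) and (N) hold near $\Theta_0$ with $D=1$, and we recover the integer response of [1] in all dimensions.

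Equation (14) is a gap labeling theorem for interacting electrons at irrational wave vectors and fields. In two dimensions it reads
$$\bar\rho=t_0+\sum_{a,i}t_{ai}\,\alpha_{ai}+\sum_{a<b}t'_{ab}\,(\alpha_{a1}\alpha_{b2}-\alpha_{a2}\alpha_{b1})+\sigma B_{12}.\tag{20}$$
Its determinants include those that mix wave vectors of different potentials. These are absent from Eq. (27) of [1], and are known for independent electrons.[4] For $D=1$ and $B=0$, (14) is the formula proposed in Ref. [5]. For a single lattice potential, (20) gives a Diophantine relation of the kind found in Refs. [9,16].

In higher dimensions (14) also quantizes mixed and nonlinear magnetic responses in units of $1/D$. Examples are $\partial^2\bar\rho/\partial\alpha_{a3}\partial B_{12}$ in three dimensions and $\partial^2\bar\rho/\partial B_{12}\partial B_{34}$ in four. The polynomial form itself needs only the charge gap. It therefore applies to a Mott insulator with gapless spin excitations, provided (S) holds.

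A mobility gap cannot replace the charge gap, although this extension was suggested in [1]. Take a chain of decoupled pairs of sites, with unit hopping inside each pair and the potential $\cos2\pi(\alpha x-\xi)$. Shift each pair by an independent random energy with a smooth, compactly supported density. Every eigenstate lives on two sites, and the averaged density at fixed $\mu$ is smooth and periodic in $\alpha$.

The fourth moment of the spectrum of a pair contains four times the product of its two potentials. This averages to $2\cos2\pi\alpha$, and no other term depends on $\alpha$. So for some $\mu$ the density is not constant in $\alpha$, and its derivative takes a continuum of values.

Some questions remain. The gap conditions are hypotheses, which we have verified only for independent electrons and for the models of Section 5. Those models modulate many-body terms, and a fractional example with only a scalar potential and a fixed pair interaction would be desirable. Unscreened Coulomb forces are not covered by (3). We also do not know whether locally indistinguishable ground states in $d\ge3$ must have degeneracy at least $q^d$ when the response has denominator $q$.

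## Appendix

We prove (3), including the strains of Section 3, and the convergence to $e$. The method is the usual one for thermodynamic limits.[17] Constants are uniform in $\xi$ and the labels, and for bounded $\Theta$, $\mu$ and Lipschitz constants.

On the lattice, $E_Q$ is defined by keeping the terms $h_x$ supported in $Q$. Counting the omitted terms gives (3) with $\epsilon_R=C/R$.

In the continuum, put $s=\lfloor R^\lambda\rfloor$ with $d/(d+\eta)<\lambda<1$. We define $E_Q$ with Dirichlet conditions on the concentric cube $Q^\circ$ of side $R-2s$. For large $R$ it depends only on the labels in $Q$.

On each unit cell, $A$ is a constant plus a uniformly bounded field, and the constant can be gauged away. Decouple the cells with Neumann conditions and use the Pauli principle. For any one-particle density matrix $0\le\gamma\le1$ supported in a union $\Lambda$ of cells, and any $\beta>0$, this gives
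$$\operatorname{Tr}(p+A)^2\gamma\ \ge\ \beta\operatorname{Tr}\gamma-C_\beta|\Lambda|.\tag{A1}$$

The vacuum has zero energy and $w\ge0$. By (A1), the particle number, kinetic energy and absolute energy of any ground state are therefore at most $C$ times the volume. The variational principle then shows that these energies are continuous under uniformly small changes of the scalar and vector potentials. The same is true of the lowest energy at each fixed particle number.

For the upper bound in (3), use the antisymmetrized product of ground states of the cubes $Q^\circ$. Each has a definite particle number, at most $CR^d$. Electrons in different cubes, including periodic images, are at least $2s$ apart. Their interaction is therefore at most $CR^{2d}s^{-d-\eta}$ per cube, which is $o(R^d)$.

For the lower bound, choose functions $\chi_Q$ supported in $Q^\circ$ and equal to 1 on the concentric cube of side $R-4s$. Complete them to a partition $\chi_0^2+\sum_Q\chi_Q^2=1$ with gradients at most $C/s$. Then $\chi_0$ is supported in a union $\Lambda$ of cells with $|\Lambda|\le C(s/R+R/L)|\mathbb T|$.

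Let $\gamma$ and $\rho_2$ be the one-particle density matrix and the pair density of a ground state on the torus, and let $h$ be the one-particle Hamiltonian. The IMS localization formula, with (A1) applied to $\chi_0\gamma\chi_0$, gives
$$\operatorname{Tr}(h-\mu)\gamma\ \ge\ \sum_Q\operatorname{Tr}(h-\mu)\chi_Q\gamma\chi_Q-C|\Lambda|-C|\mathbb T|/s^2.\tag{A2}$$
Since $w\ge0$, the interaction energy is at least the sum of the energies computed from the pair densities $\chi_Q^2(x)\chi_Q^2(y)\rho_2(x,y)$.

By geometric localization,[18] there is a mixed state on the Fock space of $Q^\circ$ with this pair density and with one-particle density matrix $\chi_Q\gamma\chi_Q$. It is obtained by applying the isometry $\psi\mapsto\chi_Q\psi\oplus(1-\chi_Q^2)^{1/2}\psi$ to every electron and tracing out the second component. Each cube therefore contributes at least $E_Q$. This proves (3), with
$$\epsilon_R=C\,(R^ds^{-d-\eta}+s/R+s^{-2}).$$

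Finally, let $e_R$ be the average of $E_Q/R^d$ over $\xi$ and $P$. It is continuous in $\Theta$ and $\mu$. It does not depend on the position of $Q$, because a translation amounts to a shift of $\xi$, a shift of the labels and a gauge transformation. At commensurate $\Theta$, averaging (3) for two sizes $R$ and $R'$ on the same large torus gives
$$|e_R-e_{R'}|\le\epsilon_R+\epsilon_{R'}.$$
By continuity this holds for all $\Theta$, so $e_R$ converges locally uniformly to a continuous limit $e$.
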